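\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\Pe}{\mathrm{P}_e}
\newcommand{\Pbar}{\bar{\mathrm{P}}_e}
\newcommand{\Pfix}{\mathrm{P}_{\mathrm{fix}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Exact Limits of Subspace Classifiers: Capacity, Dispersion, and the Diversity-Discrimination Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many random linear or affine subspaces can be told apart from noisy linear features, and how reliably. Nokleby, Rodrigues, and Calderbank bounded the classification capacity and the diversity-discrimination tradeoff of this problem, and conjectured the low-noise behavior of both for linear subspaces. First, we find the capacity in closed form at every noise power and every ratio of dimensions, with a strong converse and the second-order term. We also find it when the ambient dimension grows exponentially. Second, we prove the conjectured tradeoff for linear subspaces. Third, we find the tradeoff for affine subspaces at all discrimination gains but one. When the features are matched to the classes, as the definition allows, this tradeoff can exceed the previously stated formula, and it then has a jump.
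\end{abstract}

\section{Introduction}
Many recognition tasks involve signals that sit close to one of several low-dimensional subspaces. A classifier for such signals usually sees only a few linear features, and it sees them in noise. How many classes can it handle, and how quickly does its error fall as the noise weakens?

Nokleby, Rodrigues, and Calderbank \cite{nrc} made these questions precise for $L$ random $k$-dimensional subspaces of $\R^N$, observed through $M$ features in noise of variance $\sigma^2$. They introduced two measures:
\begin{itemize}
\item The {\em classification capacity} is the largest exponential rate, per feature, at which $L$ can grow while the error vanishes, as $M\to\infty$ with $k/M\to\kappa$.
\item The {\em diversity-discrimination tradeoff} (DDT) is the exponent $d(r)$ for which the mean error behaves as $\sigma^{d(r)}$ when $L\approx\sigma^{-r}$ and $\sigma\to0$.
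\end{itemize}
For linear subspaces, the lower and upper capacity bounds of \cite[Theorem 1]{nrc} grow as $\frac12\min\{\kappa,1-\kappa\}\ln(1/\sigma^2)$ and $\frac12(1-\kappa)\ln(1/\sigma^2)$, respectively. Their gap is unbounded for $\kappa<1/2$, and the lower bound is vacuous at $\kappa=1/2$. The DDT bounds of \cite[Theorem 3]{nrc} also disagree when $k<M/2$.

Two obstacles stand in the way of exact answers. Pairwise error bounds lose too much when the subspaces are small. Moreover, the error is defined with the best feature matrix {\em for the given classes}. After this choice the projected classes are no longer independent, so a converse for a fixed feature matrix does not suffice. We remove both obstacles, and we show that the second one changes the answer in some regimes.

\subsection{Summary of Results}
In Section \ref{sect:capacity}, we give closed forms for the linear and affine capacities (Theorem \ref{thm:capacity}). At low noise,
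\[
C_{\mathrm{linear}}=\frac{1-\kappa}{2}\ln\frac1{\sigma^2}+\frac{\kappa-H(\kappa)}{2}+O(\sigma^2),
\]
where $H$ is the binary entropy in nats. The first term is the one conjectured in \cite{nrc}. The error passes from zero to one in a window of width $\sqrt M$ in $\ln L$, and we find its limiting profile. The case of $N$ super-linear in $M$ was left open in \cite{nrc}. We show that if $N=e^{(\eta+o(1))M}$, the capacity is the larger of $\eta$ and its value for $N=M$ (Theorem \ref{thm:ambient}).

In Section \ref{sect:ddt}, we prove the conjecture of \cite{nrc} that
\[
d_{\mathrm{linear}}(r)=\min\{k,M-k\}\Big[1-\frac{r}{M-k}\Big]^+
\]
(Theorem \ref{thm:linear}). For affine subspaces, \cite[Theorem 4]{nrc} states that the DDT is $[M-k-r]^+$. We show that this is correct for features chosen in advance. For optimized features it is correct when $r>M/2-k$, but for $r<M/2-k$ the DDT is $N-k-r$ (Theorem \ref{thm:affine}). When $N>M>2k$, we obtain only bounds at the single point $r=M/2-k$.

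\subsection{Prior Work}
To our knowledge, the bounds of \cite{nrc} are the best previously available for this model. Jindal and Nokleby \cite{jindal} carried the mutual-information and Bhattacharyya analysis over to Kronecker-structured subspaces. For a fixed number of classes, later work treats random and designed features \cite{reboredo}, principal angles \cite{huang}, and mismatched classifiers \cite{sokolic}.

As observed in \cite{nrc}, the problem with fixed features is a random-coding problem for a non-coherent fading channel \cite{zheng02}. Its mutual information under Gaussian inputs is studied at finite dimension in \cite{rusek}. Our treatment of fixed features rests on standard tools: the information-spectrum converse \cite{verduhan}, the random-coding bounds of \cite{gallager,ppv}, and the log-determinant formula of Verd\'u and Shamai \cite{verdushamai}. Random matrix theory was used for second-order rates of coherent channels in \cite{hoydis}. The role of weak signals in the linear DDT is an outage effect in the sense of \cite{zheng03}, and it motivated the conjecture in \cite{nrc}.

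Our results on optimized features have relatives in other fields. In projection pursuit, most projections of a large data set look alike \cite{diaconis}, whereas a Gaussian sample much smaller than its dimension can be projected onto nearly any shape \cite{bickel}. Theorem \ref{thm:ambient} is a dichotomy of this kind. The gain in Theorem \ref{thm:affine} resembles expurgation \cite{gallager}. Its threshold $M>2(k+r)$ has the form of the condition for a generic projection to embed a set of box dimension $k+r$ \cite{sauer}.

\subsection{Notation}
Logarithms are natural, and $m=M-k$. We write $\norm{\cdot}$ for the Euclidean or operator norm, $|\cdot|$ for volume or cardinality, and $\mathsf G$ for the standard normal distribution function. A sequence is $O_P(1)$ if it is bounded in probability. In statements about $\sigma\to0$, the relation $f\lesssim g$ means $f\le cg$ for all small $\sigma$. The constant $c$ may depend on the dimensions and on fixed exponents, but not on $\sigma$ or the number of classes. We write $f\asymp g$ if $f\lesssim g\lesssim f$.

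\section{Preliminaries}\label{sect:prelim}
\subsection{Problem Definition}
We use the model of \cite{nrc}, with $1\le k<M\le N$. Put $\theta=0$ for linear subspaces and $\theta=1$ for affine subspaces. A problem $\ba=(a_1,\dots,a_L)$ consists of independent classes $a_l=(\mu_l,\bU_l)$. Here $\bU_l\in\R^{N\times k}$ has i.i.d.\ $\mathcal N(0,1/k)$ entries, and $\mu_l\sim\mathcal N(0,\theta\bI_N)$ is independent of $\bU_l$. A label $l$ is drawn uniformly, and the classifier, which knows $\ba$, observes
\[
\by=\Phi\bx+\bz,\qquad \bx=\mu_l+\bU_l\bh,\qquad \bh\sim\mathcal N(0,\bI_k),\quad \bz\sim\mathcal N(0,\sigma^2\bI_M).
\]
The feature matrix $\Phi\in\R^{M\times N}$ satisfies $\norm\Phi\le1$. Put $\bb_l=\Phi\mu_l$, $\bB_l=\Phi\bU_l$, and $\Sigma_l=\bB_l\bB_l^T+\sigma^2\bI$, and let $p_l$ be the density of $\mathcal N(\bb_l,\Sigma_l)$. The maximum-likelihood error is $\Pe(\ba,\Phi)=F(\ba,\Phi)/L$, where
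\[
F(\ba,\Phi)=\int\Big(\sum_lp_l-\max_lp_l\Big)d\by .
\]
Note that $F$ is nonnegative and {\em superadditive}: its value is at least the sum of its values on disjoint groups of classes. The quantity of interest is
\[
\Pe(\ba)=\min_{\norm\Phi\le1}\Pe(\ba,\Phi).
\]

By {\em fixed features} we mean a deterministic $\Phi$ with orthonormal rows. The pairs $(\bb_l,\bB_l)$ are then i.i.d.\ from the prior with $N=M$. Thus $\Pfix=E[\Pe(\ba,\Phi)]$ depends on neither $\Phi$ nor $N$, and $E[\Pe(\ba)]\le\Pfix$. For fixed features, let $q=E[p_1]$ be the unconditional density of $\by$. Conditioning on $\bh$ gives
\begin{equation}\label{eqn:mixture}
q(\by)=E_{\bh}\big[\mathcal N(\by;0,s_{\bh}\bI)\big],\qquad s_{\bh}=\theta+\sigma^2+\norm{\bh}^2/k .
\end{equation}

The first lemma reduces the choice of $\Phi$ to a finite set.
\begin{lemma}\label{lem:net}
The minimum defining $\Pe(\ba)$ is attained by a matrix with orthonormal rows. It is at least the error obtained with the $N$ features $\Phi=\bI_N$. For $0<\delta\le1$, there is a deterministic set $\mathcal S$ of at most $(3/\delta)^{MN}$ matrices with orthonormal rows such that
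\[
E\Big|\Pe(\ba)-\min_{\Phi\in\mathcal S}\Pe(\ba,\Phi)\Big|\le\delta\sqrt{2N}/\sigma .
\]
\end{lemma}
\begin{IEEEproof}
Suppose $\Phi=\mathbf K\Phi'$ with $\norm{\mathbf K}\le1$. We can simulate the observation for $\Phi$ from that for $\Phi'$: multiply by $\mathbf K$ and add independent $\mathcal N(0,\sigma^2(\bI-\mathbf K\mathbf K^T))$ noise. Hence $\Phi'$ is at least as good as $\Phi$. We may take $\Phi'=\bI_N$ or, by the singular value decomposition, a matrix with $M$ orthonormal rows.

Let $\mathcal S$ be a maximal $\delta$-separated set of matrices with orthonormal rows, in operator norm. Comparing volumes bounds its size. The total variation distance between $\mathcal N(\Phi\bx,\sigma^2\bI)$ and $\mathcal N(\Phi'\bx,\sigma^2\bI)$ is at most $\norm{\Phi-\Phi'}\norm\bx/\sigma$. Therefore
\[
|\Pe(\ba,\Phi)-\Pe(\ba,\Phi')|\le\norm{\Phi-\Phi'}\,E[\norm\bx\mid\ba]/\sigma .
\]
Since $E\norm\bx^2\le2N$, the last claim follows.
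\end{IEEEproof}

\subsection{Classification Capacity}
Fix $\sigma^2>0$ and $0<\kappa<1$. Let $k=\lfloor\kappa M\rfloor$, $N=N(M)$, and $L=\lfloor e^{\rho M}\rfloor$. The rate $\rho$ is {\em achievable} if $\Pe(\ba)\to0$ in probability as $M\to\infty$, and the capacity is the supremum of the achievable rates. For $N=\lfloor\nu M\rfloor$ with $\nu\ge1$, it is denoted by $C_{\mathrm{linear}}(\nu,\kappa)$ or $C_{\mathrm{affine}}(\nu,\kappa)$. We measure it in nats, whereas \cite{nrc} uses bits.

For fixed features and $\by$ drawn from class $1$, define the information density $\imath=\ln(p_1(\by)/q(\by))$. The following bounds are standard \cite{verduhan,ppv}.
\begin{lemma}\label{lem:oneshot}
For every $\gamma>0$,
\[
\Pr(\imath\le\ln L-\gamma)-e^{-\gamma}\le\Pfix\le E[\min\{1,Le^{-\imath}\}]\le\Pr(\imath\le\ln L+\gamma)+e^{-\gamma}.
\]
\end{lemma}
\begin{IEEEproof}
The decision regions are disjoint. So, for each $\ba$, the probability that the decision is correct and $p_l(\by)\le Le^{-\gamma}q(\by)$ is at most $e^{-\gamma}\int q=e^{-\gamma}$. Averaging over $\ba$ gives the first inequality. Given $a_1$ and $\by$, Markov's inequality shows that each $l\ne1$ has $p_l(\by)\ge p_1(\by)$ with probability at most $e^{-\imath}$. This gives the second inequality, and the third is immediate.
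\end{IEEEproof}

Next, we show that optimizing $\Phi$ gains little when the classes far outnumber its entries.
\begin{lemma}\label{lem:selfavg}
For all $N,M,k,L$, and $\sigma$,
\[
E|\Pe(\ba)-\Pfix|\le\sqrt{\frac{1+MN\ln(3N)}{2L}}+\frac{\sqrt2}{\sigma\sqrt N}.
\]
\end{lemma}
\begin{IEEEproof}
Deleting one class lowers $\int\max_lp_l$ by an amount in $[0,1]$. Replacing one class therefore changes $\Pe(\ba,\Phi)$ by at most $1/L$. For fixed features, the bounded differences inequality \cite{mcdiarmid} gives
\[
E\exp\{\lambda(\Pe(\ba,\Phi)-\Pfix)\}\le e^{\lambda^2/(8L)}\qquad\text{for all }\lambda\in\R .
\]
It follows that $E\max_{\Phi\in\mathcal S}|\Pe(\ba,\Phi)-\Pfix|\le\sqrt{\ln(2|\mathcal S|)/(2L)}$. Now apply Lemma \ref{lem:net} with $\delta=1/N$.
\end{IEEEproof}

We also need three facts about Gaussian matrices. In the last two, $\bB\in\R^{M\times k}$ has i.i.d.\ $\mathcal N(0,1/k)$ entries and $k=\lfloor\kappa M\rfloor$.
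\begin{itemize}
\item[(R1)] For $n\le N$, the singular values of an $N\times n$ standard Gaussian matrix lie within $\sqrt n+t$ of $\sqrt N$ with probability at least $1-2e^{-t^2/2}$ \cite[Theorem II.13]{davidson}.
\item[(R2)] The empirical law of the $M$ eigenvalues of $\bB\bB^T$ converges in probability to the Marchenko--Pastur law $\pi_\kappa$, which has mean $1$ and variance $1/\kappa$ \cite{mp}. For $x>0$, we have $\int(x+\lambda)^{-1}d\pi_\kappa(\lambda)=1/v$, where $v$ is the positive solution of $v=x+\kappa v/(1+\kappa v)$.
\item[(R3)] Let $\Psi(\kappa,x)=\int\ln(x+\lambda)\,d\pi_\kappa(\lambda)$. For fixed $x>0$, we have $\ln\det(x\bI+\bB\bB^T)=M\Psi(k/M,x)+O_P(1)$ \cite[Theorem 1.1]{bai}.
\end{itemize}
With $v$ as in (R2), the formula of \cite{verdushamai} can be written as
\begin{equation}\label{eqn:psi}
\Psi(\kappa,x)=\ln v+\kappa\ln\Big(1+\frac1{\kappa v}\Big)+\frac xv-1 .
\end{equation}
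To check this, note that the equation for $v$ makes the right side stationary in $v$. Both sides thus have derivative $1/v$ in $x$, and both equal $\ln x+o(1)$ as $x\to\infty$.

\subsection{Diversity-Discrimination Tradeoff}
Now fix $N,M,k$ and $r>0$. Let $L=\lfloor\sigma^{-r}\rfloor$ and $\Pbar(\sigma,r)=E[\Pe(\ba)]$. (At $r=0$ there is only one class.) The DDT is
\[
d(r)=\lim_{\sigma\to0}\frac{\ln\Pbar(\sigma,r)}{\ln\sigma}.
\]
Our upper bounds on $d(r)$ hold for the limit superior and our lower bounds for the limit inferior, so the limit exists wherever they agree.

Let $r'<r$. Split the classes into groups of size $\lfloor\sigma^{-r'}\rfloor$ that cover at least half of them. Superadditivity gives
\begin{equation}\label{eqn:monotone}
\Pbar(\sigma,r)\ge\tfrac12\Pbar(\sigma,r').
\end{equation}

Lemma \ref{lem:selfavg} is too coarse to resolve polynomially small errors. The next lemma replaces it. It turns a lower bound that holds with modest probability for one $\Phi$ into a bound for all $\Phi$ at once.
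\begin{lemma}\label{lem:blocks}
Let $0<\epsilon<r$, $n=\lfloor\sigma^{-(r-\epsilon)}\rfloor$, $K\in\R$, and $c>0$. Suppose that, for $n$ classes and fixed features, $\Pr(F\ge c\sigma^K)\ge\sigma^{\epsilon/2}$ for all small $\sigma$. Then $\Pbar(\sigma,r)\gtrsim\sigma^{K+r}$.
\end{lemma}
\begin{IEEEproof}
Form at least $\sigma^{-\epsilon}/2$ disjoint groups of $n$ classes. For fixed features, the values of $F$ on these groups are independent, and each is a lower bound on $F(\ba,\Phi)$. Hence
\[
\Pr\big(F(\ba,\Phi)<c\sigma^K\big)\le\exp(-\sigma^{-\epsilon/2}/2).
\]
Take $\delta=\sigma^{|K|+r+2}$ in Lemma \ref{lem:net}. The size of $\mathcal S$ is polynomial in $1/\sigma$. So, with probability $1-o(1)$, we have $F(\ba,\Phi)\ge c\sigma^K$ for every $\Phi\in\mathcal S$. Thus $\Pbar(\sigma,r)\ge(1-o(1))c\sigma^{K+r}-\sqrt{2N}\sigma^{|K|+r+1}$.
\end{IEEEproof}

We will use an elementary estimate several times. Let $\bP$ be a uniformly random orthogonal projection of rank $j\ge1$ in $\R^D$, and let $\be$ be a unit vector. Then
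\begin{equation}\label{eqn:beta}
\Pr(\norm{\bP\be}\le t)\lesssim t^j\qquad(t>0).
\end{equation}
The reverse inequality holds if $j<D$ and $t\le1$. Indeed, for $j<D$ the variable $\norm{\bP\be}^2$ has the $\mathrm{Beta}(j/2,(D-j)/2)$ law, and the case $j=D$ is trivial.

\section{Classification Capacity}\label{sect:capacity}
We treat linear and affine subspaces together, first for moderate $N$ and then for exponentially large $N$.

\subsection{Linear and Affine Subspaces}
Let $s=1+\theta+\sigma^2$, and let $v$ be the positive root of $\kappa v^2+(1-\kappa-\kappa\sigma^2)v-\sigma^2=0$. Define
\begin{align}
C_\theta&=\frac12\left[\ln\frac sv-\kappa\ln\Big(1+\frac1{\kappa v}\Big)+1-\frac{\sigma^2}v\right],\label{eqn:C}\\
V_\theta&=\frac1{2\kappa s^2}+\frac\theta s .\notag
\end{align}
By (\ref{eqn:psi}), $C_\theta=\frac12(\ln s-\Psi(\kappa,\sigma^2))$. This is positive by Jensen's inequality.

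\begin{theorem}\label{thm:capacity}
For all $\nu\ge1$, $0<\kappa<1$, and $\sigma^2>0$,
\[
C_{\mathrm{linear}}(\nu,\kappa)=C_0,\qquad C_{\mathrm{affine}}(\nu,\kappa)=C_1=C_0+\frac12\ln\frac{2+\sigma^2}{1+\sigma^2}.
\]
At every rate above capacity, $\Pe(\ba)\to1$ in probability. Moreover, suppose that $\limsup(\ln N)/M<C_\theta$ and that $\ln L=MC_\theta+t\sqrt M+o(\sqrt M)$ for some $t\in\R$. Then
\[
\Pe(\ba)\to\mathsf G\big(t/\sqrt{V_\theta}\big)\quad\text{in probability.}
\]
\end{theorem}
\begin{IEEEproof}
We prove a central limit theorem for $\imath$ and then apply Lemmas \ref{lem:oneshot} and \ref{lem:selfavg}. We drop the class index.

{\bf Output Density:} Let $\varphi$ be the density of $\mathcal N(0,s\bI_M)$. In (\ref{eqn:mixture}), the variable $s_\bh$ has mean $s$ and variance $2/k$, and $s_\bh\ge\sigma^2$. By convexity of relative entropy and the inequality $x-1-\ln x\le(x-1)^2/x$,
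\[
D(q\|\varphi)\le\frac M2E\Big[\frac{s_\bh}s-1-\ln\frac{s_\bh}s\Big]\le\frac M2E\Big[\frac{(s_\bh-s)^2}{s\,s_\bh}\Big]\le\frac M{ks\sigma^2}.
\]
The negative part of $\ln(q(\by)/\varphi(\by))$ has mean at most $E[\varphi(\by)/q(\by)]=1$. Hence $\ln(q(\by)/\varphi(\by))=O_P(1)$.

{\bf Information Density:} Write $\by=\bb+\Sigma^{1/2}\bg$, where $\bg$ is standard Gaussian and independent of $(\bb,\bB)$. Then
\[
\imath=\frac M2\ln s-\frac12\ln\det\Sigma+\frac12\Big(\frac{\norm\by^2}s-\norm\bg^2\Big)+O_P(1).
\]
By (R3) and the smoothness of (\ref{eqn:psi}) in $\kappa$, the first two terms sum to $MC_\theta+O_P(1)$.

Condition on $\bB$, and work in an eigenbasis of $\bB\bB^T$ with eigenvalues $\lambda_1,\dots,\lambda_M$. The third term is the sum of the independent variables
\[
\xi_i=\tfrac12(y_i^2/s-g_i^2),\qquad y_i=b_i+\sqrt{\sigma^2+\lambda_i}\,g_i,\qquad b_i\sim\mathcal N(0,\theta).
\]
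Centered jointly Gaussian variables satisfy $\mathrm{Cov}(X^2,Y^2)=2\,\mathrm{Cov}(X,Y)^2$. This gives
\[
E[\xi_i\mid\bB]=\frac{\lambda_i-1}{2s},\qquad \mathrm{Var}(\xi_i\mid\bB)=\frac{(\lambda_i-1)^2}{2s^2}+\frac\theta s .
\]
Also, $E[\xi_i^4\mid\bB]$ is at most a constant times $(1+\lambda_i)^4$.

The sum $\sum_i(\lambda_i-1)=\mathrm{tr}(\bB\bB^T)-M$ has mean zero and variance $2M/k$, so it is $O_P(1)$. By (R1), $\max_i\lambda_i$ is bounded by a constant with probability tending to one. By (R2), it follows that $M^{-1}\sum_i\mathrm{Var}(\xi_i\mid\bB)\to V_\theta$ in probability. Lyapunov's theorem, applied conditionally on $\bB$, now yields
\[
(\imath-MC_\theta)/\sqrt M\to\mathcal N(0,V_\theta)\quad\text{in distribution.}
\]

{\bf Error Probability:} Take $\gamma=M^{1/4}$ in Lemma \ref{lem:oneshot}. Then $\Pfix\to0$ for $\rho<C_\theta$ and $\Pfix\to1$ for $\rho>C_\theta$. In the window of the theorem, $\Pfix\to\mathsf G(t/\sqrt{V_\theta})$. The first limit proves achievability. In the other two cases $MN\ln(3N)=o(L)$, so Lemma \ref{lem:selfavg} transfers the limit to $\Pe(\ba)$.
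\end{IEEEproof}

As $\sigma\to0$, we have $v=\sigma^2/(1-\kappa)+O(\sigma^4)$. Substituting into (\ref{eqn:C}) gives
\begin{equation}\label{eqn:lownoise}
C_\theta=\frac{1-\kappa}2\ln\frac1{\sigma^2}+\frac{\kappa-H(\kappa)+\theta\ln2}2+O(\sigma^2).
\end{equation}
Random translations are therefore worth half a bit per feature at low noise, whatever the value of $\kappa$. The proof also establishes information stability, which was left open in \cite{nrc}.

\subsection{Large Ambient Dimension}
Optimized features first raise the capacity when $N$ reaches $e^{MC_\theta}$ on the exponential scale.
\begin{theorem}\label{thm:ambient}
If $(\ln N)/M\to\eta\in[0,\infty)$, the classification capacity is $\max\{C_\theta,\eta\}$. At every larger rate, $\Pe(\ba)\to1$ in probability.
\end{theorem}
\begin{IEEEproof}
{\bf Upper Bound:} If $\rho>\max\{C_\theta,\eta\}$, then $\Pfix\to1$ and $MN\ln(3N)=o(L)$. Apply Lemma \ref{lem:selfavg}.

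{\bf Lower Bound:} Fixed features achieve every $\rho<C_\theta$, so let $\rho<\eta$. By (\ref{eqn:lownoise}), there is a constant $A$ such that $C_\theta>\rho$ at noise power $\sigma^2/A^2$.

Collect the columns of all the $\sqrt k\,\bU_l$, and in the affine case all the $\mu_l$, into a standard Gaussian matrix $\Gamma\in\R^{N\times n}$, where $n=L(k+\theta)$. Let $\Gamma'\in\R^{M\times n}$ be built in the same way from an independent problem $\ba'$ with ambient dimension $M$. Put
\[
\Phi=A\,\Gamma'(\Gamma^T\Gamma)^{-1}\Gamma^T .
\]
We have $Mn/N\to0$. By (R1), the smallest singular value of $\Gamma$ exceeds $\sqrt N/2$ with probability tending to one. The squared Frobenius norm of $\Gamma'$ has mean $Mn$. Hence $\Pr(\norm\Phi>1)\to0$.

Since $\Phi\Gamma=A\Gamma'$, the vector $\by/A$ is an observation for the problem $\ba'$ with identity features and noise power $\sigma^2/A^2$. So $E[\Pe(\ba)]$ is at most $\Pr(\norm\Phi>1)$ plus the value of $\Pfix$ at that noise power. Both terms vanish.
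\end{IEEEproof}

\section{Diversity-Discrimination Tradeoff}\label{sect:ddt}
We begin with two estimates for fixed features that serve both models. The first bounds the error from above.

\begin{lemma}\label{lem:gallager}
Let $0<u<1$, and in the linear case let $u<k/m$ as well. Then $\Pfix\lesssim(L\sigma^m)^u$.
\end{lemma}
\begin{IEEEproof}
By Lemma \ref{lem:oneshot}, $\Pfix\le L^uE[e^{-u\imath}]$. Write $\by=\bb+\Sigma^{1/2}\bg$ as before. For $\sigma\le1$, we have $\det\Sigma\le\sigma^{2m}Y$, where $Y=\det(\bB^T\bB+\bI)$ has finite moments of all orders. Therefore
\[
\Pfix\lesssim(L\sigma^m)^u\,E\big[Y^{u/2}e^{u\norm\bg^2/2}q(\by)^u\big].
\]
It remains to bound this expectation uniformly in $\sigma$. In the affine case, $q\le1$ by (\ref{eqn:mixture}), and $u<1$ suffices.

In the linear case, combine (\ref{eqn:mixture}) with the bound $\mathcal N(\by;0,x\bI)\lesssim(x+\norm\by^2)^{-M/2}$, which is uniform in $x>0$. This gives
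\[
q(\by)\lesssim\int_{\R^k}\big(\norm\bh^2/k+\norm\by^2\big)^{-M/2}d\bh\lesssim\norm\by^{-m}.
\]
Rescaling $\bg$ by $\sqrt{1-u}$ shows that
\[
E\big[e^{u\norm\bg^2/2}\norm\by^{-mu}\mid\bB\big]=(1-u)^{-(M-mu)/2}E\big[\norm\by^{-mu}\mid\bB\big].
\]
By (\ref{eqn:mixture}), for every $0<\alpha<k$,
\[
E\norm\by^{-\alpha}\le E\big[(\norm\bh^2/k)^{-\alpha/2}\big]\,E\norm\bg^{-\alpha}<\infty .
\]
Choose $\alpha\in(mu,k)$. H\"older's inequality then bounds $E[Y^{u/2}\norm\by^{-mu}]$ uniformly in $\sigma$.
\end{IEEEproof}

The second estimate bounds the error from below by measuring how much the classes overlap. Call class $l$ {\em regular} if $\norm{\bb_l}\le2$ and all singular values of $\bB_l$ lie in $[1/2,2]$. For fixed features, this event has a positive probability that does not depend on $\sigma$.

\begin{lemma}\label{lem:overlap}
Consider $n$ classes and fixed features, where $2\le n\le\sigma^{-m}$. Then $E[F]\gtrsim n^2\sigma^m$. Suppose further that either the model is linear and $M<2k$, or the model is affine and $n^2\ge\sigma^{-(M-2k)}$. Then, for some constant $c>0$,
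\[
\Pr(F\ge cn^2\sigma^m)\gtrsim1/\ln(1/\sigma).
\]
\end{lemma}
\begin{IEEEproof}
Let $\sigma\le1/4$ and $\mathcal D=\{\by:1/2\le\norm\by\le1\}$. If class $l$ is regular, let $T_l$ be the set of points of $\mathcal D$ within distance $\sigma$ of $\bb_l+\mathrm{range}(\bB_l)$. Otherwise let $T_l$ be empty. Note that $|T_l|\lesssim\sigma^m$.

A point of $T_l$ has the form $\by=\bb_l+\bB_l\bh+\mathbf w$ with $\norm\bh\le6$ and $\norm{\mathbf w}\le\sigma$. Hence
\[
(\by-\bb_l)^T\Sigma_l^{-1}(\by-\bb_l)\le\norm\bh^2+\norm{\mathbf w}^2/\sigma^2\le37 .
\]
Since $\det\Sigma_l\lesssim\sigma^{2m}$, we get $p_l\gtrsim\sigma^{-m}$ on $T_l$. Let $S$ be the volume of the set of points that lie in at least two of the $T_l$. Then
\begin{equation}\label{eqn:FS}
F\gtrsim\sigma^{-m}S .
\end{equation}

{\bf First Moment:} Let $\bP$ be the projection onto $\mathrm{range}(\bB_1)^\perp$. It is uniformly random of rank $m$, and it is independent of the singular values of $\bB_1$. Uniformly over $\by\in\mathcal D$,
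\begin{equation}\label{eqn:onepoint}
\Pr(\by\in T_1)\asymp\sigma^m .
\end{equation}
In the linear case this follows from (\ref{eqn:beta}) and its reverse. In the affine case, condition on $\bB_1$. The upper bound holds because $\bP\bb_1$ has a bounded density in $m$ dimensions. For the lower bound, when the singular values lie in $[1/2,2]$ it suffices that $\norm{\bP(\bb_1-\by)}\le\sigma$ and $\norm{(\bI-\bP)(\bb_1-\by)}\le1/2$.

The number of sets $T_l$ that contain $\by$ is binomial, and $n\sigma^m\le1$. So this number is at least two with probability $\gtrsim n^2\sigma^{2m}$. Thus $E[S]\gtrsim n^2\sigma^{2m}$, and the first claim follows from (\ref{eqn:FS}).

{\bf Second Moment:} For $\by,\by'\in\mathcal D$, put $\zeta=\norm{\by-\by'}$ in the affine case and $\zeta=\mathrm{dist}(\by',\R\by)$ in the linear case. We claim that
\begin{equation}\label{eqn:twopoint}
\Pr(\by,\by'\in T_1)\lesssim\sigma^m\Big(\frac\sigma{\sigma+\zeta}\Big)^m .
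\end{equation}
By (\ref{eqn:onepoint}), we may assume that $\zeta\ge\sigma$.

In the affine case, the event requires $\norm{\bP(\by-\by')}\le2\sigma$, which has probability $\lesssim(\sigma/\zeta)^m$. It also requires $\norm{\bP(\bb_1-\by)}\le\sigma$, which has probability $\lesssim\sigma^m$ given $\bP$.

In the linear case, let $\be=\by/\norm\by$ and write $\by'=\alpha\be+\zeta\be'$, where $|\alpha|\le1$ and $\be'$ is a unit vector orthogonal to $\be$. The event requires $\norm{\bP\be}\le2\sigma$ and $\norm{\bP\be'}\le3\sigma/\zeta$. By rotation invariance, we may hold $\bP$ fixed and draw $(\be,\be')$ as a uniform orthonormal pair. The first condition has probability $\lesssim\sigma^m$. When it holds, the restriction of $\bP$ to $\be^\perp$ has $m$ singular values of size at least $1/2$, because
\[
\bP(\bI-\be\be^T)\bP=\bP-(\bP\be)(\bP\be)^T .
\]
Given $\be$, the vector $\be'$ is uniform on the unit sphere of $\be^\perp$. By (\ref{eqn:beta}), the second condition then has conditional probability $\lesssim(\sigma/\zeta)^m$. This proves (\ref{eqn:twopoint}).

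Let $W_{ij}=|T_i\cap T_j|$, so that $S\le\sum_{i<j}W_{ij}$. By (\ref{eqn:onepoint}), $E[W_{12}\mid a_1]\lesssim\sigma^m|T_1|\lesssim\sigma^{2m}$. Hence $E[W_{12}W_{13}]$ and $E[W_{12}W_{34}]$ are both $\lesssim\sigma^{4m}$.

Put $M'=M$ in the affine case and $M'=M-1$ in the linear case. Integrating the square of (\ref{eqn:twopoint}) over $\mathcal D\times\mathcal D$ gives
\[
E[W_{12}^2]\lesssim\sigma^{2m}\int_0^2\Big(\frac\sigma{\sigma+\zeta}\Big)^{2m}\zeta^{M'-1}d\zeta\lesssim\sigma^{2m+\min\{2m,M'\}}\ln(1/\sigma).
\]
In the linear case, $M<2k$ implies $2m\le M'$. In the affine case, $\min\{2m,M'\}=2m-[M-2k]^+$. Under either hypothesis, then, $E[W_{12}^2]\lesssim n^2\sigma^{4m}\ln(1/\sigma)$. Summing over pairs of pairs gives $E[S^2]\lesssim n^4\sigma^{4m}\ln(1/\sigma)$. The Paley--Zygmund inequality yields $\Pr(S\ge E[S]/2)\gtrsim1/\ln(1/\sigma)$, and (\ref{eqn:FS}) completes the proof.
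\end{IEEEproof}

\subsection{Linear Subspaces}
\begin{theorem}\label{thm:linear}
For all $1\le k<M\le N$ and $r>0$,
\[
d_{\mathrm{linear}}(r)=\min\{k,M-k\}\Big[1-\frac r{M-k}\Big]^+ .
\]
Fixed features attain this exponent.
\end{theorem}
\begin{IEEEproof}
By (\ref{eqn:monotone}), the case $r\ge m$ follows from the case $r<m$ on letting $r'\uparrow m$. So assume $r<m$.

{\bf Upper Bound:} Let $0<\epsilon<r$, and consider $n=\lfloor\sigma^{-(r-\epsilon)}\rfloor$ classes with fixed features. If $k>m$, then $M<2k$. By Lemma \ref{lem:overlap}, we can apply Lemma \ref{lem:blocks} with $K=m-2(r-\epsilon)$. Thus $d_{\mathrm{linear}}(r)\le m-r+2\epsilon$.

If $k\le m$, we count errors near the origin, where all the subspaces meet. With probability tending to one, at least a fixed positive fraction of the $n$ classes are regular. Discard the others, which cannot increase $F$. A regular class has $p_l\lesssim\sigma^{-m}$ everywhere. For $\sigma\le t\le1$, it gives the ball $\{\norm\by\le t\}$ probability at least
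\[
\Pr(\norm\bh\le t/4)\Pr(\norm\bz\le\sigma/2)\gtrsim t^k .
\]
Restricting the integral that defines $F$ to this ball, we obtain
\[
F\ge c_1nt^k-c_2\sigma^{-m}t^M
\]
for constants $c_1,c_2>0$. Choose $t^m=c_1n\sigma^m/(2c_2)$. Since $n\to\infty$ and $n\sigma^m\to0$, we have $\sigma\le t\le1$ for small $\sigma$. Then $F\gtrsim n(n\sigma^m)^{k/m}$. Lemma \ref{lem:blocks} applies with $K=-(r-\epsilon)+(m-r+\epsilon)k/m$, and it gives
\[
d_{\mathrm{linear}}(r)\le\epsilon+(m-r+\epsilon)k/m .
\]
In both cases, let $\epsilon\to0$.

{\bf Lower Bound:} By Lemma \ref{lem:gallager}, $\Pbar(\sigma,r)\le\Pfix\lesssim\sigma^{u(m-r)}$ for every $0<u<\min\{1,k/m\}$. Let $u$ increase to this minimum.
\end{IEEEproof}

\subsection{Affine Subspaces}
When $M>2k$, two generic affine subspaces of $\R^M$ do not meet. If there are few enough classes, the features can be chosen to keep apart every pair that is not already close in $\R^N$. This is the source of the first case below.

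\begin{theorem}\label{thm:affine}
For all $1\le k<M\le N$ and $r>0$,
\[
d_{\mathrm{affine}}(r)=\begin{cases}N-k-r,& r<M/2-k,\\ [M-k-r]^+,& r>M/2-k.\end{cases}
\]
At $r=M/2-k$, the limits inferior and superior lie in $[M-k-r,\,N-k-r]$. For fixed features, the exponent of $\Pfix$ is $[M-k-r]^+$ for every $r>0$.
\end{theorem}
\begin{IEEEproof}
Note that $M/2-k<m$. As before, (\ref{eqn:monotone}) and the inequality $\Pbar\le\Pfix$ reduce the proof to the case $r<m$. Lemma \ref{lem:gallager} and the first part of Lemma \ref{lem:overlap} show that $\Pfix$ has exponent $m-r$. In particular, $d_{\mathrm{affine}}(r)\ge m-r$.

{\bf Upper Bound:} By Lemma \ref{lem:net}, $\Pe(\ba)$ is at least the error with $\Phi=\bI_N$. The first part of Lemma \ref{lem:overlap}, with $N$ in place of $M$, gives $\Pbar(\sigma,r)\gtrsim L\sigma^{N-k}$. Hence $d_{\mathrm{affine}}(r)\le N-k-r$.

If $r>M/2-k$, choose $\epsilon\in(0,r)$ with $r-\epsilon>M/2-k$. The second part of Lemma \ref{lem:overlap} applies to $n=\lfloor\sigma^{-(r-\epsilon)}\rfloor$. Lemma \ref{lem:blocks}, with $K=m-2(r-\epsilon)$, gives $d_{\mathrm{affine}}(r)\le m-r+2\epsilon$. Let $\epsilon\to0$.

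{\bf Lower Bound:} It remains to show that $d_{\mathrm{affine}}(r)\ge N-k-r$ when $N>M$ and $2r<\omega$, where $\omega=M-2k$. Fix $\epsilon\in(0,1/2)$ with $(1-\epsilon)\omega>2r$, and put
\[
\tau=\sigma^{1-\epsilon},\qquad\tau'=\sigma^{1-2\epsilon}.
\]
Let $\Delta_{ij}$ be the distance between the $i$th and $j$th affine subspaces in $\R^N$, and let $\Delta_{ij}(\Phi)$ be the distance between their images. Call the pair {\em near} if $\Delta_{ij}\le\tau'$, and {\em far} otherwise. Draw $\Phi$ uniformly from the matrices with orthonormal rows, independently of $\ba$.

{\em Step 1: One pair.} Let $\mathcal W=\mathrm{range}[\bU_i\ \bU_j]$, which has dimension $2k$ almost surely. Let $\mathbf v$ be the projection of $\mu_i-\mu_j$ onto $\mathcal W^\perp$, so that $\Delta_{ij}=\norm{\mathbf v}$. Given $a_i$ and $\bU_j$, the vector $\mathbf v$ is Gaussian with identity covariance in $N-2k$ dimensions. Since $N-2k>\omega$,
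\begin{equation}\label{eqn:dist}
\Pr(\Delta_{ij}\le t\mid a_i,\bU_j)\lesssim t^{N-2k},\qquad E[\Delta_{ij}^{-\omega}\mid a_i]\lesssim1 .
\end{equation}

Let $\mathcal R$ be the row space of $\Phi$. The map $\Phi^T$ identifies the unit vectors orthogonal to $\Phi\mathcal W$ with the unit vectors of $\mathcal R\cap\mathcal W^\perp$. So $\Delta_{ij}(\Phi)$ is the length of the projection of $\mathbf v$ onto $\mathcal R\cap\mathcal W^\perp$. This intersection is a uniformly random $\omega$-dimensional subspace of $\mathcal W^\perp$. By (\ref{eqn:beta}), there is a constant $c_3$ such that
\[
\Pr(\Delta_{ij}(\Phi)\le\tau\mid\ba)\le c_3(\tau/\Delta_{ij})^\omega .
\]

{\em Step 2: Far pairs.} Call $\Phi$ {\em good} if $\Delta_{ij}(\Phi)>\tau$ for every far pair. Given $\ba$, the probability that $\Phi$ is not good is at most $c_3Z$, where
\[
Z=\sum_{i<j}X_{ij},\qquad X_{ij}=(\tau/\Delta_{ij})^\omega\,\mathbf 1\{\Delta_{ij}>\tau'\}.
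\]
We have $X_{ij}\le\sigma^{\epsilon\omega}$. By (\ref{eqn:dist}), the conditional mean of $X_{ij}$ given either one of its two classes is $\lesssim\tau^\omega$.

Fix an integer $J\ge1$ and expand $Z^J$. Each term corresponds to a multigraph with $J$ edges on the class labels. Suppose that a spanning forest of this multigraph has $f$ edges. Bound each of the other $J-f$ factors by $\sigma^{\epsilon\omega}$, and integrate out the leaves of the forest one at a time. This shows that the term has mean $\lesssim\sigma^{\epsilon\omega(J-f)}\tau^{\omega f}$. Its edges touch at most $2f$ labels, so the number of such terms is $\lesssim L^{2f}$. Hence
\[
E[Z^J]\lesssim\sum_{f=1}^J\sigma^{\epsilon\omega(J-f)}(L^2\tau^\omega)^f\lesssim\sigma^{\beta J},\qquad\beta=\min\{\epsilon\omega,\ (1-\epsilon)\omega-2r\}>0 .
\]
Since $J$ is arbitrary, Markov's inequality shows that $\Pr(c_3Z>1/2)$ decays faster than every power of $\sigma$.

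Put $\Omega_{ij}=\int\min\{p_i,p_j\}\,d\by$, so that $F\le\sum_{i<j}\Omega_{ij}$. If $\Delta_{ij}(\Phi)>\tau$, there is a unit vector along which the two classes have variance $\sigma^2$ and means more than $\tau$ apart. Thresholding along it gives $\Omega_{ij}\le2\exp(-\sigma^{-2\epsilon}/8)$.

Suppose that $c_3Z\le1/2$. Then $\Phi$ is good with probability at least $1/2$. The minimum of $F$ is at most its average over good $\Phi$, so
\begin{equation}\label{eqn:good}
L\,\Pe(\ba)\le L^2\exp(-\sigma^{-2\epsilon}/8)+2\sum_{i<j}E\big[\Omega_{ij}\mathbf 1\{\Delta_{ij}\le\tau'\}\mid\ba\big].
\end{equation}

{\em Step 3: Near pairs.} Condition on $\Phi$, and let $\bB_{12}=[\bB_1\ \bB_2]\in\R^{M\times2k}$. The Bhattacharyya bound \cite{kailath}, with its factor involving the means discarded, gives
\[
\Omega_{12}\le\frac{(\det\Sigma_1\det\Sigma_2)^{1/4}}{\det((\Sigma_1+\Sigma_2)/2)^{1/2}}\le\sigma^kY_{12},\qquad
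Y_{12}=\frac{\prod_{l=1}^2\det(\bB_l^T\bB_l+\bI)^{1/4}}{\det(\bB_{12}^T\bB_{12}/2)^{1/2}} .
\]
The determinant in the denominator of $Y_{12}$ is a constant times a product of independent chi-squared variables. Their degrees of freedom are $M,M-1,\dots,M-2k+1$, all at least two. Its reciprocal therefore has finite moments of every order in $(0,1)$, and H\"older's inequality gives $E[Y_{12}]<\infty$.

Since $Y_{12}$ does not involve the means, (\ref{eqn:dist}) yields
\[
E\big[\Omega_{12}\mathbf 1\{\Delta_{12}\le\tau'\}\big]\lesssim\sigma^k(\tau')^{N-2k}.
\]
Now average (\ref{eqn:good}) over $\ba$, and use $\Pe(\ba)\le1$ when $c_3Z>1/2$. We obtain
\[
\Pbar(\sigma,r)\lesssim\sigma^{N-k-r-2\epsilon(N-2k)} .
\]
Let $\epsilon\to0$.
\end{IEEEproof}

For example, take affine lines in $\R^4$ and three features. The DDT is $3-r$ for $0<r<1/2$ and $2-r$ for $1/2<r<2$, whereas \cite[Theorem 4]{nrc} gives $2-r$ throughout. The discrepancy arises because the converse in \cite{nrc} computes the mutual information for a feature matrix that does not depend on the classes.

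\section{Numerical Results}
Table \ref{tab} evaluates (\ref{eqn:C}) next to the bounds of \cite[Theorem 1]{nrc}. The entries come from the closed forms, and no simulation is involved. At this noise level the earlier gap is substantial even for $\kappa\ge1/2$.

\begin{table}[h]
\centering
\caption{Capacity in bits per feature at $\sigma^2=0.01$.}\label{tab}
\begin{tabular}{c|ccc|c}
$\kappa$ & Lower bound of \cite{nrc} & $C_{\mathrm{linear}}$ & Upper bound of \cite{nrc} & $C_{\mathrm{affine}}$\\ \hline
$1/4$ & $0.40$ & $2.27$ & $2.50$ & $2.77$\\
$1/2$ & $-0.25$ & $1.53$ & $2.28$ & $2.02$\\
$3/4$ & $-0.11$ & $0.96$ & $2.67$ & $1.45$
\end{tabular}
\end{table}

\section{Conclusion}
We have found the classification capacity of random linear and affine subspaces, together with its second-order term, and we have proved both conjectures of \cite{nrc}. The results also show when it pays to match the features to the classes. Matching raises the capacity exactly when the growth rate of $N$ exceeds $C_\theta$. It never improves the linear DDT. It improves the affine DDT by $N-M$ for $r<M/2-k$, and not at all for $r>M/2-k$. The value of the affine DDT at the jump itself remains open.

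\end{document}
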